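\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Mz}{\mathcal M_{\mathfrak z}}
\allowdisplaybreaks

\begin{document}

\title[Endpoint estimates and Zygmund dilations]{Endpoint estimates for singular integrals\\ associated with Zygmund dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the behaviour near $L^1$ of singular integrals associated with Zygmund dilations. On $\R^3$ we show that the convolution operators of Han, Li, Lin and Tan map $L\log L$ into weak $L^1$, uniformly in the truncations and under the hypotheses of their $L^2$ theorem alone. For the $n$-parameter Zygmund dilations of $\R^{n+1}$ we obtain weak type $L(\log L)^{n-1}$ and $L^p$ norms of order $\max(p,p')^n$. Both estimates are sharp. They apply to the Nagel--Wainger kernel, to Ricci--Stein kernels and to Fefferman--Pipher multipliers.
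\end{abstract}

\maketitle

\section{Introduction}

Han, Li, Lin and Tan \cite{HLLT} introduced a class of convolution kernels on $\R^3$ adapted to the Zygmund dilations $(sx_1,tx_2,stx_3)$, and proved that the resulting operators are bounded on $L^p$ for $1<p<\infty$. Our purpose is to prove the sharp endpoint form of their theorem: these operators map $L\log L$ into weak $L^1$. We do so under weaker hypotheses than theirs, and we prove the corresponding result in every dimension.

We begin with some background. A Calder\'on--Zygmund operator is of weak type $(1,1)$. With two independent dilation parameters one logarithm is lost: the double Hilbert transform \cite{CF} and more general product singular integrals \cite{RF} map $L\log L$ into weak $L^1$. See \cite{CLLP} for global estimates on products of stratified groups and \cite{BP} for Marcinkiewicz multipliers. For tensor products of Hilbert transforms, as for the strong maximal function, each further parameter costs one more logarithm.

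Zygmund dilations have fewer parameters than variables. Throughout, $n\ge2$, $d=n+1$, and the dilations of $\R^d$ in question are
\[
x\mapsto(s_1x_1,\dots,s_nx_n,\,s_1\cdots s_n\,x_d),\qquad s_1,\dots,s_n>0.
\]
Let $\Mz f(x)$ be the supremum of the averages of $|f|$ over the axis-parallel rectangles containing $x$ with side lengths $s_1,\dots,s_n,s_1\cdots s_n$, and put
\[
\Phi(t)=t\big(\log(e+t)\big)^{n-1}.
\]
Zygmund conjectured that the number of logarithms is governed by the number of parameters. For $\Mz$ this means that
\begin{equation}\label{max}
|\{\Mz f>\lambda\}|\le C_n\int_{\R^d}\Phi\Big(\frac{|f|}{\lambda}\Big),\qquad\lambda>0.
\end{equation}
Estimate \eqref{max} was proved by C\'ordoba \cite{Co} for $n=2$. For $n\ge3$ it was proved recently by Martikainen \cite{Ma}, who built on a reduction of Rey \cite{Rey}.

Less is known for singular integrals. The $L^2$ theory goes back to Nagel and Wainger \cite{NW} and the $L^p$ theory to Ricci and Stein \cite{RS}. R.~Fefferman and Pipher \cite{FP} proved weighted estimates on $\R^3$, and showed that their smooth multipliers have $L^p$ norm $O(p^{5/2})$ as $p\to\infty$. They expected $O(p^2)$, and this has just been established by Li and Wu \cite[Theorem J]{LW}. Hardy space estimates appear in \cite{HLLTW}. Hyt\"onen, Li, Martikainen and Vuorinen \cite{HLMV} developed a dyadic theory, with a $T1$ theorem and the precise threshold for weighted estimates. As far as we know, the counterpart of \eqref{max} has not been proved for any of these classes. It implies the bound $O(p^2)$ by interpolation and duality, whereas Yano's extrapolation from that bound requires $L(\log L)^2$.

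We now describe the kernels. Let $K$ be a function on $\{x\in\R^d:x_1\cdots x_d\ne0\}$, let $0<\theta\le1$, and write
\begin{gather*}
D(x)=\Big(\Big|\frac{x_1\cdots x_n}{x_d}\Big|+\Big|\frac{x_d}{x_1\cdots x_n}\Big|\Big)^{-1},\\
\Delta^0_{i,h}K=K,\qquad \Delta^1_{i,h}K=K(\cdot+he_i)-K.
\end{gather*}
The regularity condition is
\begin{equation}\tag{R}
|\Delta^\alpha_{i,h}K(x)|\le C_0\Big(\frac{|h|}{|x_i|}\Big)^{\alpha\theta}\frac{D(x)^\theta}{|x_1\cdots x_d|}
\end{equation}
for $\alpha\in\{0,1\}$, $1\le i\le d$ and $0<|h|\le|x_i|/2$.

An \emph{annulus} is a set $E_i=\{t\in\R:\epsilon_i\le|t|\le N_i\}$ with $0<\epsilon_i<N_i<\infty$. For $S\subset\{1,\dots,d\}$ we write $x_S=(x_i)_{i\in S}$. The cancellation condition is
\begin{equation}\tag{C}
\bigg|\int_{\prod_{r\notin S}E_r}\Delta^\alpha_{i,h}K(x)\,dx_{S^c}\bigg|\le C_0\Big(\frac{|h|}{|x_i|}\Big)^{\alpha\theta}\prod_{r\in S}\frac1{|x_r|}
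\end{equation}
for all $S$ with at most $n-1$ elements, all annuli $E_r$, and all $i\in S$, with $\alpha$ and $h$ as before. For $S=\emptyset$ this means that the integral of $K$ over any product of annuli has modulus at most $C_0$.

For $n=2$, condition (C) is the set of conditions (C1.a)--(C1.d) of \cite{HLLT}. Condition (R) follows from the regularity condition there, with $\theta$ the smaller of its two exponents.

For a product of annuli $E=E_1\times\dots\times E_d$, put $K_E=K\one_E$. Our main result is the following.

\begin{thm}\label{main}
Suppose that $K$ satisfies {\rm(R)} and {\rm(C)}. Then, for every $E$, the operator $Tf=K_E*f$ satisfies
\begin{equation}\label{weak}
|\{x\in\R^d:|Tf(x)|>\lambda\}|\le A\int_{\R^d}\Phi\Big(\frac{|f|}{\lambda}\Big),\qquad\lambda>0,
\end{equation}
and
\begin{equation}\label{strong}
\|Tf\|_p\le A\max(p,p')^n\|f\|_p,\qquad1<p<\infty,
\end{equation}
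where $p'=p/(p-1)$ and $A$ depends only on $n$, $\theta$ and $C_0$.
\end{thm}

\begin{cor}\label{limit}
Suppose that $K$ satisfies {\rm(R)} and {\rm(C)}. Every sequence of truncations $K_E$ has a subsequence converging in the sense of distributions. If $\mathcal K$ is any such limit, then $Tf=\mathcal K*f$ extends from $C_c^\infty(\R^d)$ to $L(\log L)^{n-1}$ and to $L^p$, and satisfies \eqref{weak} and \eqref{strong}.
\end{cor}

Neither estimate can be improved. This is shown by the kernel
\begin{equation}\label{NW}
K(x)=\frac{\operatorname{sgn}(x_1\cdots x_n)}{(x_1\cdots x_n)^2+x_d^2},
\end{equation}
which for $n=2$ is that of Nagel and Wainger.

\begin{thm}\label{sharp}
The kernel \eqref{NW} satisfies {\rm(R)} and {\rm(C)} with $\theta=1$. Let $T$ be convolution with a distributional limit of its truncations as all $\epsilon_i\to0$ and $N_i\to\infty$.

{\rm(a)} If \eqref{weak} holds for all $f\in C_c^\infty$ with $\Phi$ replaced by a nondecreasing function $\Phi_0$ with $\Phi_0(0)=0$, then $\Phi_0(t)\ge c\Phi(t)$ for some $c>0$ and all large $t$.

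{\rm(b)} $\|T\|_{L^p\to L^p}\ge c_n\max(p,p')^n$ for $1<p<\infty$.
\end{thm}

\begin{rem}
The $L^p$ theorem of \cite{HLLT} (Theorem 1.3 there) assumes bounds for mixed differences and an additional cancellation condition, (C2.b) or (C2$'$.b). Corollary \ref{limit} contains that theorem and needs neither assumption. In Section 4 we also prove \eqref{weak} for Fefferman--Pipher multipliers, which strengthens the bound of \cite{LW}. Estimate \eqref{max} is used in the proof, so the case $n=2$ relies on \cite{Co} and the case $n\ge3$ on \cite{Ma}. We make no claim about weights, non-convolution kernels or maximal truncations.
\end{rem}

The main step is an $L^2$ estimate for the Haar coefficients of $f$ on those rectangles where the average of $|f|$ is small (Proposition \ref{energy}). In product spaces such estimates come from good-$\lambda$ inequalities \cite{Me}, and the plan of combining them with a decomposition by level sets is taken from \cite{CLLP}. We prove ours by a convexity argument, applied in one group of variables at a time. This argument allows the scale of $x_d$ to depend on all the parameters. The convex functions are of a kind familiar from Bellman function proofs of weighted inequalities \cite{NRTV}, and a related entropy argument in one parameter appears in \cite{LLL}. The tails of the kernel are handled by an $L^p$ estimate with $p$ close to $1$, so no covering lemma of Journ\'e type is needed.

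In Section 2 we decompose the kernel and obtain the $L^2$ bound. Theorem \ref{main} and Corollary \ref{limit} are proved in Section 3. Section 4 contains the applications and the proof of Theorem \ref{sharp}. Implicit constants depend only on $n$, $\theta$ and $C_0$, unless a subscript indicates otherwise.

\section{$L^2$ boundedness}

In this section we write $K_E$ as a sum of bump functions with cancellation. The telescoping is of the kind used for product kernels in \cite{NRS}. The need for more than one type of cancellation was observed in \cite{FP}.

For $j\in\Z^d$ put
\[
R_j=\prod_{i=1}^d[-2^{j_i+1},2^{j_i+1}],\qquad\tau(j)=j_d-(j_1+\dots+j_n).
\]
Sharp truncation creates jumps, so we fix sets $Z_1,\dots,Z_d\subset\R$ with at most four points each. No constant will depend on them. A measurable function $\phi$ is a \emph{bump at scale $j$} if
\begin{itemize}
\item[(i)] $|\phi|\le|R_j|^{-1}\one_{R_j}$;
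\item[(ii)] $|\phi(x+he_i)-\phi(x)|\le|R_j|^{-1}(2^{-j_i}|h|)^\theta$ whenever the closed interval with endpoints $x_i$ and $x_i+h$ does not meet $Z_i$.
\end{itemize}
For $1\le r\le n$, the \emph{blocks of type $r$} are the set $\{r,d\}$ and the singletons $\{i\}$ with $i\le n$, $i\ne r$. There are $n$ of them. A bump is \emph{of type $r$} if $\int\phi\,dx_S=0$ almost everywhere for each block $S$ of type $r$.

We use $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, and consider only frequencies with $\xi_1\cdots\xi_d\ne0$. Put
\[
\omega^r_j(\xi)=\prod_S\min(t_S,t_S^{-1})^{\theta/n},\qquad t_S=\big|(2^{j_i}\xi_i)_{i\in S}\big|,
\]
where $S$ runs over the blocks of type $r$.

\begin{lem}\label{fourier}
A bump $\phi$ of type $r$ at scale $j$ satisfies $|\widehat\phi|\lesssim\omega^r_j$. Moreover, $\sum_{j:\tau(j)=\tau}\omega^r_j\lesssim1$ for each $\tau\in\Z$.
\end{lem}

\begin{proof}
Let $S$ be a block. Cancellation and (i) give $|\widehat\phi(\xi)|\lesssim t_S$. The set of $x_i$ excluded in (ii) has measure at most $4|h|$, so $\|\phi(\cdot+he_i)-\phi\|_1\lesssim(2^{-j_i}|h|)^\theta$. Taking $h=1/(2\xi_i)$ for $i\in S$ gives $|\widehat\phi(\xi)|\lesssim t_S^{-\theta}$. Thus $|\widehat\phi|\lesssim\min(t_S,t_S^{-1})^\theta$, and we take the geometric mean over the blocks.

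For the second assertion, sum first in $j_r$, with $\tau$ and the other $j_i$, $i\le n$, fixed. Then $t_{\{r,d\}}$ is a fixed multiple of $2^{j_r}$ and the other factors do not change. The remaining sums are also geometric.
\end{proof}

We call a symbol \emph{admissible} if it has the form
\begin{equation}\label{symbol}
\sigma=\sum_{r=1}^n\sum_{j\in\Z^d}2^{-\theta|\tau(j)|}\,\widehat{\phi^r_j},
\end{equation}
where $\phi^r_j$ is a bump of type $r$ at scale $j$, and the sets $Z_i$ are the same for all the bumps. By Lemma \ref{fourier} the series converges absolutely and $\|\sigma\|_\infty\lesssim1$. The uniform $L^2$ boundedness of convolution with $K_E$, proved in \cite[Theorem 1.1]{HLLT} for $n=2$, is therefore contained in the next result.

\begin{pro}\label{decomp}
Suppose that $K$ satisfies {\rm(R)} and {\rm(C)}. Then $\widehat{K_E}=C\sigma$, where $C\lesssim1$ and $\sigma$ is admissible with $Z_i=\{\pm\epsilon_i,\pm N_i\}$.
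\end{pro}

\begin{proof}
Let $\chi$ be smooth, even, nonincreasing on $[0,\infty)$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. For $m\in\Z$ put
\[
\chi_m(t)=\chi(2^{-m}t),\qquad\rho_m=\chi_m-\chi_{m-1},\qquad\beta_m=\chi_m\Big/\int\chi_m.
\]
For an integrable function $F$ supported in an annulus, define
\begin{align*}
\Lambda_mF&=\rho_mF+\beta_{m-1}\int\chi_{m-1}F-\beta_m\int\chi_mF,\\
\Gamma_mF&=(\beta_{m-1}-\beta_m)\int F,\\
\widetilde\Lambda_mF&=\Lambda_mF-\Gamma_mF=\rho_mF-\beta_{m-1}\int(1-\chi_{m-1})F+\beta_m\int(1-\chi_m)F.
\end{align*}
All three functions have integral zero and are supported in $[-2^m,2^m]$. Note that $\Lambda_mF$ involves only the values of $F$ on $|t|\le2^m$, and $\widetilde\Lambda_mF$ only those on $|t|\ge2^{m-2}$. Telescoping gives
\begin{equation}\label{tele}
\begin{gathered}
\sum_{m\in\Z}\Lambda_mF=F,\qquad\sum_{m>M}\Gamma_mF=\beta_M\int F,\\
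\sum_{m\ge M}\Lambda_mF=\sum_{m\ge M}\rho_mF+\beta_{M-1}\int\chi_{M-1}F.
\end{gathered}
\end{equation}
These are understood as identities between Fourier transforms at a fixed $\xi\ne0$. Each of $\widehat{\Lambda_mF}(\xi)$, $\widehat{\Gamma_mF}(\xi)$ and $\widehat{\widetilde\Lambda_mF}(\xi)$ has the form $\int F\ell_m$, where $\sum_m\sup|\ell_m|<\infty$ and the supremum is over the annulus. Indeed, for large $|m|$ the function $\ell_m$ is $0$ or $\pm(\widehat\beta_{m-1}(\xi)-\widehat\beta_m(\xi))$ there. Hence the multiple series below converge absolutely on the Fourier side and may be rearranged.

A superscript will indicate the variable in which an operator acts. We start from
\[
K_E=\sum_{j\in\Z^d}\Lambda^1_{j_1}\cdots\Lambda^d_{j_d}K_E.
\]
In the terms with $\tau(j)\ge0$ we apply the last identity of \eqref{tele} to the sum in $j_d$. In the terms with $\tau(j)<0$ we insert
\[
\Lambda^1_{j_1}\cdots\Lambda^n_{j_n}=\widetilde\Lambda^1_{j_1}\cdots\widetilde\Lambda^n_{j_n}+\sum_{r=1}^n\widetilde\Lambda^1_{j_1}\cdots\widetilde\Lambda^{r-1}_{j_{r-1}}\Gamma^r_{j_r}\Lambda^{r+1}_{j_{r+1}}\cdots\Lambda^n_{j_n},
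\]
and in the $r$th summand we carry out the sum in $j_r$ by \eqref{tele}. It follows that $K_E$ is the sum of the following functions:
\begin{align*}
&\text{(a)}\ \ \Lambda^1_{j_1}\cdots\Lambda^n_{j_n}\big(\rho_{j_d}(x_d)K_E\big),&&\tau(j)\ge0;\\
&\text{(b)}\ \ \Lambda^1_{j_1}\cdots\Lambda^n_{j_n}\Big(\beta_{j_d-1}(x_d)\int\chi_{j_d-1}(x_d)K_E\,dx_d\Big),&&\tau(j)=0;\\
&\text{(c)}\ \ \widetilde\Lambda^1_{j_1}\cdots\widetilde\Lambda^n_{j_n}\Lambda^d_{j_d}K_E,&&\tau(j)<0;\\
&\text{(d)}\ \ \widetilde\Lambda^1_{j_1}\cdots\widetilde\Lambda^{r-1}_{j_{r-1}}\Lambda^{r+1}_{j_{r+1}}\cdots\Lambda^d_{j_d}\Big(\beta_{j_r}(x_r)\int K_E\,dx_r\Big),&&\tau(j)=0,\ r\le n.
\end{align*}
The functions (a), (b) and (c) have integral zero in each of $x_1,\dots,x_n$, so they have the cancellation of every type. The function (d) has integral zero in each variable except $x_r$, so it has the cancellation of type $r$. It remains to show that each of them is $C2^{-\theta|\tau(j)|}$ times a bump at scale $j$.

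On expanding the operators, each function becomes a sum of at most $3^d$ terms of the form
\begin{equation}\label{term}
\pm F(x_S)\prod_{i\in S}(\rho_{j_i}\one_{E_i})(x_i)\prod_{i\notin S}\beta_{m_i}(x_i),
\end{equation}
where
\[
F(x_S)=\int K(x)\prod_{i\notin S}(w_i\one_{E_i})(x_i)\,dx_{S^c},
\]
$m_i\in\{j_i-1,j_i\}$, and $w_i$ is $\chi_{m_i}$, $1-\chi_{m_i}$ or $1$. We claim that, if $2^{j_i-3}\le|x_i|\le2^{j_i+1}$ for all $i\in S$, then
\begin{equation}\label{Fbound}
|\Delta^\alpha_{i,h}F(x_S)|\lesssim2^{-\theta|\tau(j)|}(2^{-j_i}|h|)^{\alpha\theta}\prod_{l\in S}2^{-j_l}
\end{equation}
for $i\in S$, $\alpha\in\{0,1\}$ and $0<|h|\le|x_i|/2$. For $S=\emptyset$ the claim is $|F|\lesssim2^{-\theta|\tau(j)|}$. The cutoffs $\rho_{j_i}$ and $\beta_{m_i}$ are smooth at their scales, and $\one_{E_i}$ is constant on intervals avoiding $Z_i$. So \eqref{Fbound} gives the required forms of (i) and (ii) for \eqref{term}.

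Case (a). Here $d\in S$, and only points with $|x_i|\le2^{j_i+1}$ for $i\le n$ are involved. We use (R) together with
\[
\frac{D(x)^\theta}{|x_1\cdots x_d|}\le|x_1\cdots x_n|^{\theta-1}|x_d|^{-1-\theta}.
\]
Integration in $x_{S^c}$ gives \eqref{Fbound} with the factor $2^{-\theta\tau(j)}$.

Case (c). Only points with $|x_i|\ge2^{j_i-3}$ for $i\le n$ and $|x_d|\le2^{j_d+1}$ are involved. We use instead the majorant $|x_1\cdots x_n|^{-1-\theta}|x_d|^{\theta-1}$, and obtain the factor $2^{\theta\tau(j)}$.

Cases (b) and (d). Now $\tau(j)=0$ and $|S|\le n$. If $|S|=n$, then \eqref{Fbound} follows from (R), because $\int_\R D(x)^\theta|x_i|^{-1}dx_i\lesssim1$ for every $i$. If $|S|\le n-1$, write
\[
w_i\one_{E_i}=\int_0^1\one_{E_i\cap\{w_i>s\}}\,ds.
\]
Each $w_i$ is a monotone function of $|x_i|$, so up to a null set $E_i\cap\{w_i>s\}$ is empty or an annulus. Hence \eqref{Fbound} follows from (C).
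\end{proof}

\section{Endpoint and $L^p$ estimates}

By Proposition \ref{decomp}, Theorem \ref{main} will follow from the next result.

\begin{thm}\label{core}
Let $\sigma$ be admissible and let $\widehat{Tf}=\sigma\widehat f$. Then \eqref{weak} and \eqref{strong} hold for all $f\in L^2(\R^d)$, with $A$ depending only on $n$ and $\theta$.
\end{thm}

The proof has three ingredients:
\begin{itemize}
\item the maximal estimate \eqref{max};
\item an $L^2$ estimate for the Haar coefficients on rectangles with small averages;
\item an almost orthogonality estimate in $L^p$ whose rate of decay is independent of $p$.
\end{itemize}
We shall often use that $\Phi(ct)\le c\Phi(t)$ for $c\le1$, and that $\Phi(2t)\lesssim\Phi(t)$.

We first set up a translation-invariant form of the Haar system of \cite{HLMV}. On $\R$ let
\[
b_m=2^{-m}\one_{[0,2^m)},\qquad h_m=\tfrac12\big(b_{m-1}-b_{m-1}(\cdot-2^{m-1})\big).
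\]
Then
\begin{equation}\label{haar}
b_m+h_m=b_{m-1},\qquad b_m-h_m=b_{m-1}(\cdot-2^{m-1}).
\end{equation}
On $\R^2$ let $h^1_{m,l}$, $h^2_{m,l}$, $h^3_{m,l}$ be $h_m\otimes b_l$, $b_m\otimes h_l$, $h_m\otimes h_l$. For $k\in\Z^n$ write $l=k_1+\dots+k_n$ and $\bar k=(k,l)\in\Z^d$, and put
\[
B_k=b_{k_1}\otimes\dots\otimes b_{k_n}\otimes b_l,\qquad H^\eta_k=h_{k_1}\otimes\dots\otimes h_{k_{n-1}}\otimes h^\eta_{k_n,l}\quad(\eta=1,2,3).
\]

Let $v_m=|\widehat b_m|^2$. By \eqref{haar} and the parallelogram law,
\[
v_{m-1}-v_m=|\widehat h_m|^2,\qquad v_{m-1}\otimes v_{l-1}-v_m\otimes v_l=\sum_\eta|\widehat{h^\eta_{m,l}}|^2.
\]
Summing first in $k_n$, we obtain $\sum_{k,\eta}|\widehat{H^\eta_k}|^2=1$. To have smoother dual functions we telescope the squares instead. Define $\Psi^\eta_k$ by
\[
\widehat{\Psi^\eta_k}=\overline{\widehat{H^\eta_k}}\cdot\Big(\bigotimes_{i<n}(v_{k_i-1}+v_{k_i})\Big)\otimes\big(v_{k_n-1}\otimes v_{l-1}+v_{k_n}\otimes v_l\big).
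\]
Then
\begin{equation}\label{repro}
\sum_{k,\eta}\widehat{\Psi^\eta_k}\,\widehat{H^\eta_k}=1,
\end{equation}
and all the terms are nonnegative. Since $v_m$ is the Fourier transform of a tent function, $\Psi^\eta_0$ is Lipschitz and supported in $[-2,2]^d$. It inherits the cancellation of $H^\eta_0$. By dilation, $\Psi^\eta_k$ is a fixed multiple of a bump of type $n$ at scale $\bar k$.

\begin{pro}\label{energy}
If $0\le f\in L^2(\R^d)$ and $\lambda>0$, then
\[
\sum_{k,\eta}\int_{\{B_k*f\le\lambda\}}|H^\eta_k*f|^2\lesssim\lambda^2\int\Phi\Big(\frac f\lambda\Big).
\]
\end{pro}

For a family $g=(g^\eta_k)$, let $\|g\|_{p,2}$ denote the $L^p$ norm of $(\sum_{k,\eta}|g^\eta_k|^2)^{1/2}$. For $a\in\Z^n$, let $|a|=|a_1|+\dots+|a_n|$.

\begin{pro}\label{synth}
For each $k\in\Z^n$ let $\phi_k$ be a bump of type $n$ at scale $\bar k$, and let $\delta=\theta/(6n)$. If $a\in\Z^n$ and $\|g\|_{2,2}<\infty$, then the series
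\[
U_ag=\sum_{k,\eta}\phi_{k+a}*\Psi^\eta_k*g^\eta_k
\]
converges unconditionally in $L^2$, and
\[
\|U_ag\|_p\lesssim_p2^{-\delta|a|}\|g\|_{p,2},\qquad1<p\le2.
\]
\end{pro}

We postpone the proofs of these two propositions and first deduce the theorems.

\begin{proof}[Proof of Theorem \ref{core}]
\emph{Step 1: reductions.} Group the terms of \eqref{symbol} according to $r$ and $\tau(j)$. This gives $T=\sum_{r,\tau}2^{-\theta|\tau|}T_{r,\tau}$, where the $T_{r,\tau}$ are uniformly bounded on $L^2$. Suppose that they satisfy \eqref{weak} uniformly. Choose $c>0$ so that $cn\sum_\tau2^{-\theta|\tau|/2}=1$. Then
\[
|\{|Tf|>\lambda\}|\le\sum_{r,\tau}|\{|T_{r,\tau}f|>c2^{\theta|\tau|/2}\lambda\}|\lesssim\sum_\tau2^{-\theta|\tau|/2}\int\Phi\Big(\frac{|f|}\lambda\Big),
\]
which is \eqref{weak} for $T$.

Estimate \eqref{weak} is invariant under permutations of $x_1,\dots,x_n$ and under dilations of $x_d$. We may therefore take $r=n$ and $\tau=0$, so that $T$ has symbol $\sum_k\widehat{\phi_k}$ with $\phi_k$ as in Proposition \ref{synth}. By linearity we may also assume that $f\ge0$, $\lambda=1$ and $\mathcal I=\int\Phi(f)<\infty$.

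\emph{Step 2: decomposition by level.} Put $g^\eta_k=H^\eta_k*f$, so that $\|g\|_{2,2}=\|f\|_2$. By \eqref{repro}, Lemma \ref{fourier} and Proposition \ref{synth},
\[
Tf=\sum_{a\in\Z^n}U_ag,
\]
with absolute convergence in $L^2$. Write $g=\sum_{m\ge0}g^{(m)}$, where $g^{(0)}$ is obtained by restricting each $g^\eta_k$ to $\{B_k*f\le1\}$, and $g^{(m)}$, $m\ge1$, by restricting it to $\{2^{m-1}<B_k*f\le2^m\}$. This series converges in the norm $\|\cdot\|_{2,2}$. Proposition \ref{energy} gives
\begin{equation}\label{g2}
\|g^{(m)}\|_{2,2}^2\lesssim2^{2m}\int\Phi(2^{-m}f)\le2^m\mathcal I,\qquad m\ge0.
\end{equation}
Since $B_k*f\le\Mz f$, for $m\ge1$ every component of $g^{(m)}$ vanishes outside $\{\Mz f>2^{m-1}\}$. By \eqref{max} this set has measure $\lesssim2^{-m}\mathcal I$. H\"older's inequality and \eqref{g2} now yield
\begin{equation}\label{gp}
\|g^{(m)}\|_{p,2}\lesssim2^{m(1-1/p)}\mathcal I^{1/p},\qquad m\ge1,\quad1<p\le2.
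\end{equation}

\emph{Step 3: high levels.} Let $\Omega=\{\Mz f>2^{-8n}\}$. By \eqref{max}, $|\Omega|\lesssim\mathcal I$. We claim that
\begin{equation}\label{support}
U_ag^{(m)}=0\quad\text{almost everywhere outside }\Omega,\qquad\text{if }m>2|a|.
\end{equation}
Fix $k$, and let $j=\overline{k+a^+}$, where $a^+_i=\max(a_i,0)$. The function $\phi_{k+a}*\Psi^\eta_k$ is supported in $2R_j$. Suppose that the term of $U_ag^{(m)}$ with index $(k,\eta)$ does not vanish at $x$. Then there is $y\in x+2R_j$ with $B_k*f(y)>2^{m-1}$.

The number $B_k*f(y)$ is the average of $f$ over a rectangle of volume $2^{2l}$ with a vertex at $y$. This rectangle lies inside the one centred at $x$ with side lengths $2^{j_1+4},\dots,2^{j_n+4},2^{j_d+4n}$. The larger rectangle is allowed in the definition of $\Mz$, and its volume is $2^{2j_d+8n}\le2^{2l+2|a|+8n}$. Hence
\[
\Mz f(x)>2^{m-1-2|a|-8n}\ge2^{-8n},
\]
which proves \eqref{support}.

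\emph{Step 4: the remaining levels.} By \eqref{support}, almost everywhere outside $\Omega$ we have $|Tf|\le G_0+G_1$, where
\[
G_0=\sum_a|U_ag^{(0)}|,\qquad G_1=\sum_a\sum_{1\le m\le2|a|}|U_ag^{(m)}|.
\]
Proposition \ref{synth} and \eqref{g2} give $\|G_0\|_2^2\lesssim\mathcal I$. For $G_1$, fix $p\in(1,2)$ by $1-1/p=\delta/4$. Proposition \ref{synth} and \eqref{gp} give
\[
\|G_1\|_p\lesssim\sum_a2^{-\delta|a|}\sum_{1\le m\le2|a|}2^{m\delta/4}\,\mathcal I^{1/p}\lesssim\sum_a2^{-\delta|a|/2}\,\mathcal I^{1/p}\lesssim\mathcal I^{1/p}.
\]
By Chebyshev's inequality,
\[
|\{|Tf|>1\}|\le|\Omega|+4\|G_0\|_2^2+2^p\|G_1\|_p^p\lesssim\mathcal I.
\]
This proves \eqref{weak}.

\emph{Step 5: the $L^p$ norms.} We return to a general admissible symbol and a general $f\in L^2$. Let $1<p\le3/2$. Splitting $f$ at height $\lambda$, and using \eqref{weak} and the $L^2$ bound, we get
\[
|\{|Tf|>2\lambda\}|\lesssim\int_{\{|f|>\lambda\}}\Phi\Big(\frac{|f|}\lambda\Big)+\lambda^{-2}\int_{\{|f|\le\lambda\}}|f|^2.
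\]
Integrating against $\lambda^{p-1}d\lambda$ gives
\[
\|Tf\|_p^p\lesssim\Big(\int_1^\infty t^{-p}\big(\log(e+t)\big)^{n-1}dt+\frac1{2-p}\Big)\|f\|_p^p\lesssim(p-1)^{-n}\|f\|_p^p.
\]
This implies \eqref{strong} for $p\le3/2$. Duality gives it for $p\ge3$, and interpolation for the remaining exponents.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $f\in L^2$, combine Proposition \ref{decomp} with Theorem \ref{core}. Since $K_E\in L^1$, estimate \eqref{strong} extends to $L^p$ by density. If the right side of \eqref{weak} is finite, then $f\in L^1$ and $f_N=f\one_{\{|f|\le N\}}\in L^2$. As $K_E$ is bounded, $K_E*f_N\to K_E*f$ uniformly, and \eqref{weak} follows from Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{limit}]
The functions $\widehat{K_E}$ are uniformly bounded, so the first assertion follows from weak-$*$ compactness in $L^\infty$. If $K_E\to\mathcal K$ along a sequence and $f\in C_c^\infty$, then $K_E*f\to\mathcal K*f$ pointwise. Fatou's lemma gives \eqref{weak} and \eqref{strong} for such $f$, and the extension to $L^p$ is immediate.

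If $\int\Phi(|f|)<\infty$, choose $f_\nu\in C_c^\infty$ with $\int\Phi(|f-f_\nu|)\to0$. Since $\Phi(2t)\lesssim\Phi(t)$, estimate \eqref{weak} shows that $\mathcal K*f_\nu$ converges in measure to a limit independent of the choice of $f_\nu$. This limit satisfies \eqref{weak}.
\end{proof}

We turn to Proposition \ref{energy}. It follows by iterating the next lemma. In (a) the convolutions act in any one variable, and in (b) they act in $(x_n,x_d)$.

\begin{lem}\label{convex}
Let $\gamma\in C^2[0,\infty)$ satisfy $\gamma>0$ and $\gamma''<0$. Let $W\ge0$ be nonincreasing on $[0,\infty)$, and assume that
\begin{equation}\label{Wcond}
W\cdot\Big(\frac\gamma2+\frac{(\gamma')^2}{|\gamma''|}\Big)\le1.
\end{equation}
Then, for real functions $u,v\in L^2(\R^d)$ with $u\ge0$, and for every $l_0\in\Z$,
\begin{align*}
&{\rm(a)}\quad\sum_m\int|h_m*v|^2\,W(4\,b_m*u)\le2\int\frac{v^2}{\gamma(u)},\\
&{\rm(b)}\quad\sum_{m,\eta}\int|h^\eta_{m,m+l_0}*v|^2\,W\big(4\,(b_m\otimes b_{m+l_0})*u\big)\le2\int\frac{v^2}{\gamma(u)}.
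\end{align*}
\end{lem}

\begin{proof}
Consider $G(y,z)=z^2/\gamma(y)$ on $[0,\infty)\times\R$. With $t=z/\gamma(y)$, its second derivative in the direction $(\dot y,\dot z)$ equals
\[
\frac2\gamma\,(\dot z-t\gamma'\dot y)^2+|\gamma''|\,t^2\dot y^2.
\]
Write $\dot z=(\dot z-t\gamma'\dot y)+t\gamma'\dot y$. By the Cauchy--Schwarz inequality and \eqref{Wcond}, the second derivative is at least $W(y)\dot z^2$. In particular $G$ is convex.

Take $N\le4$ points $(y_i,z_i)$ in $[0,\infty)\times\R$, with mean $(\bar y,\bar z)$. Then $0\le y_i\le4\bar y$, and Taylor's formula about $(\bar y,\bar z)$ gives
\begin{equation}\label{gap}
\frac1N\sum_iG(y_i,z_i)-G(\bar y,\bar z)\ge\frac{W(4\bar y)}2\cdot\frac1N\sum_i(z_i-\bar z)^2.
\end{equation}

Let $P_m$ be the pair obtained by convolving $(u,v)$ with $b_m$ in case (a), and with $b_m\otimes b_{m+l_0}$ in case (b). By \eqref{haar}, $P_m$ is the mean of two, respectively four, translates of $P_{m-1}$. The variance of their second components is $|h_m*v|^2$, respectively $\sum_\eta|h^\eta_{m,m+l_0}*v|^2$.

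We may assume that $\int G(u,v)<\infty$. By Jensen's inequality,
\[
0\le\int G(P_m)\le\int G(u,v)\qquad\text{for all }m.
\]
Integrating \eqref{gap} over $\R^d$ shows that the $m$th term on the left of (a) or (b) is at most $2\int G(P_{m-1})-2\int G(P_m)$. The sum telescopes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
By homogeneity we may take $\lambda=1$. Let $\kappa=e^{2n}$, and put
\[
L(y)=\log(\kappa+y),\qquad W_\alpha(y)=\frac{L(y)^\alpha}{\kappa+y}\quad(0\le\alpha\le n-1).
\]
Each $W_\alpha$ is decreasing, and $W_\alpha(4y)\ge W_\alpha(y)/4$. For $1\le\alpha\le n-1$, the function $\gamma=1/W_\alpha$ satisfies
\[
\gamma'=L^{-\alpha}\Big(1-\frac\alpha L\Big),\qquad\gamma''=-\frac{\alpha}{(\kappa+y)L^{\alpha+1}}\Big(1-\frac{\alpha+1}L\Big).
\]
Since $L\ge2n$, we have $\gamma''<0$ and $\gamma/2+(\gamma')^2/|\gamma''|\le3/W_{\alpha-1}$. Lemma \ref{convex}(a) with $W=W_{\alpha-1}/3$ therefore gives
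\begin{equation}\label{step}
\sum_m\int|h_m*v|^2\,W_{\alpha-1}(b_m*u)\le24\int v^2\,W_\alpha(u).
\end{equation}

Start with $u=v=f$, for which $\int f^2W_{n-1}(f)\lesssim\int\Phi(f)$. Apply \eqref{step} in $x_1$ with $\alpha=n-1$. Then apply it to each resulting term in $x_2$ with $\alpha=n-2$, and continue up to $x_{n-1}$ with $\alpha=1$. We obtain
\begin{equation}\label{iter}
\sum_{k'\in\Z^{n-1}}\int\frac{|v_{k'}|^2}{\kappa+u_{k'}}\lesssim\int\Phi(f),
\end{equation}
where
\[
u_{k'}=(b_{k_1}\otimes\dots\otimes b_{k_{n-1}})*f,\qquad v_{k'}=(h_{k_1}\otimes\dots\otimes h_{k_{n-1}})*f,
\]
with convolution in the first $n-1$ variables.

Finally take $\gamma(y)=\kappa+y+1-e^{-y}\ge\kappa+y$. It satisfies \eqref{Wcond} with $W=c\one_{[0,4]}$ for some $c=c(n)>0$. For each fixed $k'$, Lemma \ref{convex}(b) with $l_0=k_1+\dots+k_{n-1}$ gives
\[
\sum_{k_n,\eta}\int_{\{B_k*f\le1\}}|H^\eta_k*f|^2\lesssim\int\frac{|v_{k'}|^2}{\kappa+u_{k'}}.
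\]
We sum in $k'$ and use \eqref{iter}.
\end{proof}

It remains to prove Proposition \ref{synth}. We need an almost orthogonality estimate that tolerates jumps. Let $\mathcal Z$ be the list consisting of the origin and the points $\zeta e_i$ with $\zeta\in Z_i$, $1\le i\le d$. It has at most $4d+1$ entries.

\begin{lem}\label{almost}
Let $\phi$ and $\phi'$ be bumps of type $n$ at scales $\overline{k+a}$ and $\bar k$. There are axis-parallel rectangles $Q_z$, centred at the origin, such that
\[
|\phi*\phi'(x)|\lesssim2^{-2\delta|a|}\sum_{z\in\mathcal Z}|Q_z|^{-1}\one_{Q_z}(x-z).
\]
\end{lem}

\begin{proof}
Put $q=|a|/(3n)$ and $a'=\sum_{i<n}|a_i|$. If $|a_n|\le2a'$, then $|a_i|\ge q$ for some $i<n$. Otherwise $a_n$ and $a_1+\dots+a_n$ have the same sign, and both have modulus at least $|a|/3$. In either case there is a block $S$ of type $n$ on which one bump is finer than the other by at least $q$. Interchanging the bumps if necessary, we may assume that their scales $j$ and $j'$ satisfy $j'_i\le j_i-q$ for $i\in S$.

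Let $y^S=\sum_{i\in S}y_ie_i$. By the cancellation of $\phi'$,
\[
\phi*\phi'(x)=\int\big[\phi(x-y)-\phi(x-y+y^S)\big]\phi'(y)\,dy.
\]
For $y\in R_{j'}$, the bracket vanishes unless $|x_i|\le2^{j_i+2}$ for $i\in S$ and $|x_i-y_i|\le2^{j_i+1}$ for $i\notin S$. Changing one coordinate at a time and using (i) and (ii), we bound it by $C|R_j|^{-1}J(x)$, where
\[
J(x)=2^{-\theta q}+\sum_{i\in S}\sum_{\zeta\in Z_i}\one_{\{|x_i-\zeta|\le2^{j'_i+1}\}}.
\]
Integration in $y$ gives $|\phi*\phi'|\lesssim|Q|^{-1}\one_Q\,J$, where $Q$ is centred at the origin and has side lengths $2^{\max(j_i,j'_i)+3}$.

The first term of $J$ contributes $2^{-\theta q}|Q|^{-1}\one_Q$. For the term indexed by $(i,\zeta)$, let $Q'$ be obtained from $Q$ by shortening the $i$th side to length $2^{j'_i+2}$. This term contributes at most $2^{-q}|Q'|^{-1}\one_{Q'}(x-\zeta e_i)$. Since $\theta q=2\delta|a|$, the lemma follows.
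\end{proof}

\begin{proof}[Proof of Proposition \ref{synth}]
We follow the interpolation method of Duoandikoetxea and Rubio de Francia \cite{DR}. It suffices to prove the estimate when only finitely many $g^\eta_k$ are nonzero. The case $p=2$ then gives the convergence, and the general case follows by a limit.

Put $\Theta^\eta_k=2^{\delta|a|}\phi_{k+a}*\Psi^\eta_k$. Lemma \ref{almost} gives
\begin{equation}\label{dom}
|\Theta^\eta_k*u|\lesssim\sum_{z\in\mathcal Z}\mathcal M_su(\cdot-z),
\end{equation}
where $\mathcal M_s$ is the strong maximal operator. Lemmas \ref{almost} and \ref{fourier} give
\begin{equation}\label{decay}
|\widehat{\Theta^\eta_k}|\lesssim2^{\delta|a|}\min\big(2^{-2\delta|a|},\omega^n_{\bar k}\big)\le(\omega^n_{\bar k})^{1/2}.
\end{equation}

Choose smooth functions $\psi^{(1)}$ on $\R$ and $\psi^{(2)}$ on $\R^2$, supported in $\{\frac12\le|\cdot|\le2\}$, whose dyadic dilates sum to $1$ away from the origin. Let $\Pi_k$ be the multiplier operator with symbol
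\begin{equation}\label{LP}
\psi_k(\xi)=\psi^{(2)}(2^{k_n}\xi_n,2^l\xi_d)\prod_{i<n}\psi^{(1)}(2^{k_i}\xi_i).
\end{equation}
Then $\sum_k\psi_k=1$, and each $\xi$ lies in at most $3^n$ of the supports. Hence every sum $\mu=\sum\pm\psi_k$ satisfies $|\xi^\alpha\partial^\alpha\mu|\lesssim1$ for $\alpha\in\{0,1\}^d$. The Marcinkiewicz multiplier theorem \cite[Chapter IV]{St}, Khinchin's inequality and duality give
\begin{equation}\label{LPineq}
\Big\|\sum_k\Pi_ku_k\Big\|_q\lesssim_q\Big\|\Big(\sum_k|u_k|^2\Big)^{1/2}\Big\|_q,\qquad1<q<\infty.
\end{equation}

Now write
\[
2^{\delta|a|}U_ag=\sum_{c\in\Z^n}V_cg,\qquad V_cg=\sum_{k,\eta}\Pi_{k+c}(\Theta^\eta_k*g^\eta_k).
\]
The Fefferman--Stein vector-valued maximal inequality \cite{FS}, applied in each variable, shows that $\mathcal M_s$ is bounded on $L^q(\ell^2)$. The list $\mathcal Z$ does not depend on $k$. So \eqref{dom} and \eqref{LPineq} give
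\[
\|V_cg\|_q\lesssim_q\|g\|_{q,2},\qquad1<q<\infty,
\]
uniformly in $a$ and $c$.

Put $c'=\sum_{i<n}|c_i|$. On the support of $\psi_{k+c}$, the number $2^{k_i}|\xi_i|$ is comparable to $2^{-c_i}$ for $i<n$, and
\[
2^{-c_n-c'-1}\le|(2^{k_n}\xi_n,2^l\xi_d)|\le2^{-c_n+c'+1}.
\]
Therefore $\omega^n_{\bar k}\lesssim2^{-(\theta/n)\max(c',|c_n|)}\le2^{-\theta|c|/(2n)}$ there. By \eqref{decay}, Plancherel's theorem and the bounded overlap of the supports,
\[
\|V_cg\|_2\lesssim2^{-\theta|c|/(4n)}\|g\|_{2,2}.
\]
Interpolating with some $q\in(1,p)$ gives $\|V_cg\|_p\lesssim_p2^{-\varepsilon|c|}\|g\|_{p,2}$, where $\varepsilon=\varepsilon(p,n,\theta)>0$. Summing in $c$ completes the proof.
\end{proof}

\section{Examples and applications}

We first apply Theorem \ref{core} to the operators on $\R^3$ studied in \cite{RS} and \cite{FP}. Here $n=2$, so \eqref{weak} is the weak $L\log L$ estimate and \eqref{strong} gives norms of order $\max(p,p')^2$.

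\begin{cor}\label{appl}
Estimates \eqref{weak} and \eqref{strong} hold, for $f\in L^2(\R^3)$, for the following operators.

{\rm(a)} Convolution with a Ricci--Stein kernel
\[
\sum_{k\in\Z^2}2^{-2(k_1+k_2)}\phi^k(2^{-k_1}x_1,2^{-k_2}x_2,2^{-k_1-k_2}x_3),
\]
where the $\phi^k$ are supported in $[-1,1]^3$, are uniformly bounded in $C^\theta(\R^3)$, and have integral zero over each pair of variables.

{\rm(b)} The multiplier operator with symbol $\sigma\in C^5(\{\xi_1\ne0,\ (\xi_2,\xi_3)\ne0\})$, provided that
\[
\big|\partial^\alpha_\xi[\sigma(s\xi_1,t\xi_2,st\xi_3)]\big|\le C_0
\]
for $|\alpha|\le5$, $s,t>0$, $\frac12<|\xi_1|\le1$ and $\frac12<|(\xi_2,\xi_3)|\le1$.
\end{cor}

\begin{proof}
In both cases we show that the symbol is a constant multiple of an admissible one, with all $Z_i$ empty.

(a) We use the splitting of \cite{FP}. The function $\beta_0(x_1)\int\phi^k\,dx_1$ has the cancellation of type $1$, and its difference with $\phi^k$ has the cancellation of type $2$. After dilation, both are bounded multiples of bumps at scale $\bar k$.

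(b) With $\psi_k$ as in \eqref{LP}, define $\phi=\phi^k$ by
\[
\sigma(\xi)\psi_k(\xi)=\widehat\phi(2^{k_1}\xi_1,2^{k_2}\xi_2,2^{k_1+k_2}\xi_3).
\]
Since $s$ and $t$ are arbitrary, the hypothesis bounds $\widehat\phi$ in $C^5$, uniformly in $k$. Hence $|\phi|+|\nabla\phi|\lesssim(1+|x|)^{-5}$. Also, $\phi$ has integral zero over each of the blocks $S=\{1\}$ and $S=\{2,3\}$.

For $\nu\ge0$ let $\chi^S_\nu=\prod_{i\in S}\chi_\nu(x_i)$ and $\beta^S_\nu=\prod_{i\in S}\beta_\nu(x_i)$, and put
\[
Y^S_\nu F=\chi^S_\nu F-\beta^S_\nu\int\chi^S_\nu F\,dx_S,\qquad Y_\nu=Y^{\{1\}}_\nu Y^{\{2,3\}}_\nu.
\]
Then $Y_\nu\phi$ is supported in $[-2^\nu,2^\nu]^3$ and has the cancellation of type $2$. By the cancellation of $\phi$,
\[
\phi-Y^S_\nu\phi=(1-\chi^S_\nu)\phi-\beta^S_\nu\int(1-\chi^S_\nu)\phi\,dx_S.
\]
This function is $O(2^{-5\nu})$ in $C^1$ and tends to $0$ in $L^1$. The same holds for $\phi-Y_\nu\phi$, because $Y^{\{1\}}_\nu$ is uniformly bounded on both spaces.

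Thus, with $Y_{-1}=0$, we have $\phi=\sum_{\nu\ge0}(Y_\nu-Y_{\nu-1})\phi$ in $L^1$. The $\nu$th term is $C2^{-\nu}$ times a bump of type $2$ at scale $(\nu,\nu,\nu)$, with $\theta=1$. After dilation its scale becomes $j=\bar k+(\nu,\nu,\nu)$, for which $\tau(j)=-\nu$. Distinct pairs $(k,\nu)$ give distinct $j$, so $\sigma$ is a constant multiple of a symbol of the form \eqref{symbol}.
\end{proof}

\begin{rem}
For any $n$, let $\phi_k$ be bumps of a fixed type at the scales $\bar k$. Then the square function $(\sum_k|\phi_k*f|^2)^{1/2}$ also satisfies \eqref{weak}. Indeed, Theorem \ref{core} applies uniformly to the finite sums $\sum\pm\phi_k*f$. By the Paley--Zygmund inequality, at each point such a sum with random signs has modulus at least half the corresponding square function, with probability bounded below. Fubini's theorem and monotone convergence give the claim.
\end{rem}

We conclude with the Nagel--Wainger kernel.

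\begin{proof}[Proof of Theorem \ref{sharp}]
The kernel \eqref{NW} satisfies $|K(x)|=D(x)/|x_1\cdots x_d|$ and $|x_i\partial_iK|\le2|K|$. This gives (R) with $\theta=1$. Each integral in (C) involves at least one of the variables $x_1,\dots,x_n$, and $K$ is odd in each of them. So all these integrals vanish.

Fix $0\le f\in C_c^\infty((-1,0)^d)$ with $\int f=1$, and write $X=x_1\cdots x_n$. The convolution kernel of $T$ agrees with $K$ away from the coordinate hyperplanes. Hence
\begin{equation}\label{lower}
Tf(x)>c_0X^{-2}\qquad\text{if }x_1,\dots,x_n\ge2\text{ and }1\le x_d\le X,
\end{equation}
where $c_0=c_0(n)>0$. The interval allowed for $x_d$ has length at least $X/2$.

(a) Let $\lambda$ be small. Take $2\le x_i\le\lambda^{-1/(4n)}$ for $i<n$, put $X'=x_1\cdots x_{n-1}$, and let $2\le x_n\le\lambda^{-1/2}/X'$. Then $X^{-2}\ge\lambda$, and the integral of $X$ over this range of $x_n$ is at least $1/(4\lambda X')$. By \eqref{lower},
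\[
|\{Tf>c_0\lambda\}|\gtrsim\frac1\lambda\Big(\int_2^{\lambda^{-1/(4n)}}\frac{dt}t\Big)^{n-1}\gtrsim\frac1\lambda\Big(\log\frac1\lambda\Big)^{n-1}.
\]
The assumed estimate bounds the left side by $A\Phi_0(\|f\|_\infty/(c_0\lambda))$. This proves (a).

(b) For $1<p\le2$, \eqref{lower} gives
\[
\|Tf\|_p^p\gtrsim\int_{[2,\infty)^n}X^{1-2p}\,dx_1\cdots dx_n\gtrsim(p-1)^{-n}.
\]
Since $(p-1)^{1-1/p}$ is bounded below on $(1,2]$, we get $\|Tf\|_p\gtrsim(p-1)^{-n}$, while $\|f\|_p$ stays bounded. The case $p\ge2$ follows by duality.
\end{proof}

\end{document}
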